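\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\DD}{\mathbf{D}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\coh}{\mathrm{coh}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
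\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{Kawamata--Viehweg vanishing up to finite covers without semiampleness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhatt showed that, in characteristic $p$, the cohomology of the inverse of a semiample and big line bundle dies on a finite cover in all degrees below the top one. He asked whether ``semiample'' can be replaced by ``nef''. We give a positive answer for two classes of line bundles that need not be semiample: those that are numerically equivalent to a semiample bundle, in any dimension, and all nef and big line bundles on threefolds over $\overline{\F}_p$. In the first case one cover works for all numerically trivial twists at once. The second case yields Kawamata--Viehweg vanishing, with no cover, on three-dimensional projective splinters over $\overline{\F}_p$. Both results rest on a version of the equational lemma of Hochster and Huneke with coefficients in a coherent complex.
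\end{abstract}

\maketitle

This paper is about vanishing theorems that hold in positive characteristic after passage to a finite cover. We work over an algebraically closed field $k$ of characteristic $p>0$. Varieties are integral, and a {\em cover} is a finite surjective morphism of varieties. For a variety $X$, let $X^+$ be its normalisation in an algebraic closure of its function field. A class in $H^i(X,L)$ vanishes in $H^i(X^+,L)$ exactly when it dies on some cover.

If $X$ is projective and $L$ is ample, then $H^i(X^+,L^{-1})=0$ for $i<\dim(X)$, by Hochster and Huneke \cite{HH}. In answer to a question of Smith, Bhatt extended this to semiample and big line bundles \cite[Proposition 6.3]{Bha}. He then asked about the Kawamata--Viehweg form of the statement, in which $L$ is only nef and big \cite[Question 6.13]{Bha}. The vanishing theorem has since been carried over to mixed characteristic \cite{BhaCM}, where it is a basic tool of the minimal model program \cite{BMP}, but those works still assume semiampleness. The proofs use it to descend $L$ to an ample bundle on a contraction of $X$.

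The Kawamata--Viehweg theorem has a numerical hypothesis, and semiampleness is not a numerical condition. Our main result removes this discrepancy.

\begin{definition}
A line bundle on a projective variety is {\em numerically semiample} if some positive power of it is numerically equivalent to a semiample line bundle.
\end{definition}

Write $\nu(L)$ for the numerical dimension of a nef line bundle $L$. It equals $\dim(X)$ exactly when $L$ is big.

\begin{theorem}
\label{thm:main}
Let $X$ be a projective variety.
\begin{enumerate}
\item If $L$ is semiample, then there is a cover $\pi:Y\to X$ such that
\[ \pi^*:H^i(X,L^{-m}\otimes P)\to H^i(Y,\pi^*(L^{-m}\otimes P)) \]
is zero for all $i<\nu(L)$, all $m\geq 1$, and all numerically trivial line bundles $P$.
\item If $N$ is numerically semiample, then $H^i(X^+,N^{-1})=0$ for all $i<\nu(N)$.
\end{enumerate}
\end{theorem}

A bundle $P$ as in (1) may have infinite order on a fibre of the contraction defined by $L$. In that case no cover makes it descend, so the theorem does not reduce to the ample case in the usual way.

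Over $\overline{\F}_p$, numerically trivial line bundles are torsion, and so part (2) says nothing new. Nef and big line bundles can nevertheless fail to be semiample there, already on threefolds. Our second result covers all of those.

\begin{theorem}
\label{thm:three}
Let $L$ be a nef and big line bundle on a projective threefold $X$. Assume that $L|_S$ is torsion for every reduced closed subscheme $S\subset X$ on which $L$ is numerically trivial. Then $H^i(X^+,L^{-1})=0$ for $i<3$. In particular, this holds for every nef and big line bundle if $k=\overline{\F}_p$, and for every strictly nef and big line bundle over any $k$.
\end{theorem}

These are partial answers to Bhatt's question. We prove nothing about an arbitrary nef and big line bundle in dimension at least $4$, or on a threefold over a larger field, and both proofs use their hypotheses in an essential way.

In both theorems the covers come from the following statement. Let $F$ denote the absolute Frobenius, and let $\calO_X^+$ be the direct image of $\calO_{X^+}$ on $X$.

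\begin{theorem}
\label{thm:equational}
Let $X$ be a variety, and let $\calF\in\D^-_\coh(X)$ be a complex that is zero on a dense open subset. Suppose given maps $\varphi:\calF\to F_*\calF$ and $u:\calF\to\calO_X^+$ in the derived category such that $F\circ u=F_*(u)\circ\varphi$. Then $u=0$.
\end{theorem}

This is a form of the equational lemma of \cite{HH} and \cite{HL}. It is also the coherent counterpart, under the Riemann--Hilbert correspondence of \cite{BL}, of a fact exploited in \cite{BhaCM}: the constant \'etale sheaf on $X^+$ is the derived direct image of its generic fibre. Our proof is elementary.

The use of Theorem \ref{thm:equational} lies in the freedom to choose $\calF$. For Theorem \ref{thm:main} we truncate a Grothendieck dual, as in \cite{Bha}, but we do so over the whole Picard variety. A Fourier--Mukai transform then takes the truncation back to $X$. The exchange of Frobenius and Verschiebung under this transform is borrowed from the generic vanishing theory of Hacon--Patakfalvi \cite{HP} and Baudin \cite{Bau}. For Theorem \ref{thm:three} we use a vanishing theorem of Tanaka for surfaces \cite{Tan} to confine the cohomology to a fixed subscheme on which $L$ is numerically trivial. Frobenius then simplifies $L$ on that subscheme, as in the work of Keel \cite{Kee}. For vanishing of $H^1$ on threefolds without covers, see \cite{KT}.

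\subsubsection*{Organisation of this paper}
Examples showing the scope of the theorems are given in \S\ref{sec:ex}. In \S\ref{sec:frob} we prove Theorem \ref{thm:equational}. Theorem \ref{thm:main} is proven in \S\ref{sec:main} and Theorem \ref{thm:three} in \S\ref{sec:three}; these two sections are independent of each other. The consequence for splinters is in \S\ref{sec:splinter}.

\section{Some examples}
\label{sec:ex}

\begin{example}[Numerically semiample bundles]
Let $W$ be a smooth projective variety with an ample line bundle $H$ and a point $P\in\Pic^0(W)$ of infinite order. On $X=\P(\calO_W\oplus H)$ the bundle $\calO(1)$ is semiample and big, and it contracts a section $W\subset X$. The bundle $N=\calO(1)\otimes P$ restricts to $P$ on this section. Hence the pullback of $N$ to any projective alteration of $X$ is big and numerically semiample, but not semiample. Theorem \ref{thm:main} applies to all these pullbacks.
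\end{example}

\begin{example}[Limits of Theorem \ref{thm:main}]
The range of degrees cannot be enlarged. For $N=\calO(2,0)$ on $\P^1\times\P^1$ we have $\nu(N)=1$, and $H^1(N^{-1})$ survives on every cover \cite[Example 6.11]{Bha}.

There is also no analogue for positive twists. Covers kill the higher cohomology of a semiample bundle \cite[Proposition 6.2]{Bha}. But they need not kill $H^1(X,N)$ for a bundle $N$ as in the previous example, with $W$ a curve \cite[Example 6.12]{Bha}. So of the two vanishing theorems of \cite{Bha}, the one of Kodaira type is numerical and the one of Serre type is not.
\end{example}

\begin{example}[Threefolds over $\overline{\F}_p$]
Totaro \cite{Tot} constructed nef and big line bundles on smooth projective threefolds over $\overline{\F}_p$ that are not semiample. Over this field they cannot be numerically semiample either. Theorem \ref{thm:three} applies to them, and Theorem \ref{thm:main} does not.
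\end{example}

\section{Some facts about Frobenius modules}
\label{sec:frob}

In this section $X$ is any variety.

\begin{notation}
Let $\D(X)$ be the derived category of quasi-coherent sheaves. An {\em $F$-object} is an object $\calF\in\D(X)$ with a map $\varphi_\calF:\calF\to F_*\calF$. Given two $F$-objects, we define additive maps
\[ \delta:\Ext^j(\calF,\calG)\to\Ext^j(\calF,F_*\calG),\qquad \delta(u)=\varphi_\calG[j]\circ u-F_*(u)\circ\varphi_\calF. \]
We call $u$ {\em equivariant} if $\delta(u)=0$. The map $\delta$ commutes with composition with equivariant maps on either side. Since $F_*$ is exact, $\delta$ is therefore compatible with the long exact sequences attached to truncations of $\calF$, and with those attached to short exact sequences of sheaves with Frobenius in the second variable.

Let $\overline K$ be the algebraic closure of the function field of $X$, viewed as a constant quasi-coherent sheaf. The $p$-th power map makes $\calO_X^+$, $\overline K$ and $\calQ=\overline K/\calO_X^+$ into $F$-objects.
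\end{notation}

\begin{lemma}
\label{lem:delta}
For every $F$-object $\calF\in\D^-_\coh(X)$ and every $j$, the map $\delta:\Ext^j(\calF,\calQ)\to\Ext^j(\calF,F_*\calQ)$ is bijective.
\end{lemma}
\begin{proof}
For fixed $j$, neither group changes if we replace $\calF$ by $\tau_{\geq -m}\calF$ with $m\gg0$. By the five lemma we may thus assume that $\calF$ is a coherent sheaf. By the five lemma again, applied to the \v Cech resolution of $\calQ$ for a finite affine open cover, we may assume that $X=\Spec(R)$.

Now $\calF$ is a finite $R$-module with a $p$-linear endomorphism. Choose a surjection $R^n\to\calF$. The endomorphism lifts to $R^n$, since we may lift its values on a basis, and the lift preserves the kernel. Continuing, we get an equivariant resolution of $\calF$ by finite free modules with $p$-linear endomorphisms. The map $\delta$ is induced by a map between the resulting $\Hom$ complexes. In each degree this map has the form
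\[ \calQ^n\to\calQ^n,\qquad (x_i)_i\mapsto\Big(x_i^p-\sum_j a_{ij}x_j\Big)_i,\qquad a_{ij}\in R. \]
It is enough to show that such a map is bijective.

Let $S$ be $R^+$ or $\overline K$, and let $b\in S^n$. The algebra $S[x_1,\dots,x_n]/(x_i^p-\sum_j a_{ij}x_j-b_i)_i$ is free of rank $p^n$ over $S$. So these equations have a solution in $\overline K^n$, and every such solution is integral over $S$. The case $S=\overline K$ gives surjectivity. The case $S=R^+$ gives injectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equational}]
The sheaves $\overline K$ and $F_*\overline K$ are direct images from the generic point, where $\calF$ is zero. Hence all $\Ext$ groups from $\calF$ to either sheaf vanish. The connecting maps therefore identify
\[ \delta:\Hom(\calF,\calO_X^+)\to\Hom(\calF,F_*\calO_X^+) \]
with the map of Lemma \ref{lem:delta} for $j=-1$. That map is injective, and $\delta(u)=0$ by hypothesis.
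\end{proof}

We will also need to replace a variety by an alteration. This is made possible by \cite[Theorem 0.4]{Bha}, which implies that for a proper morphism $f:X'\to X$ of varieties, the sheaves $\R^if_*\calO_{X'}$ with $i>0$ die on a cover of $X'$.

\begin{lemma}
\label{lem:alter}
If $f:X'\to X$ is an alteration and $L$ is a line bundle on $X$, then $H^i(X^+,L)\simeq H^i(X'^+,f^*L)$ for all $i$.
\end{lemma}
\begin{proof}
The quoted theorem, applied to all covers of $X'$, gives $\R^if_*\calO^+_{X'}=0$ for $i>0$. Stein factorisation gives $f_*\calO_{X'}^+=\calO_X^+$. Now use the projection formula.
\end{proof}

\section{The main theorem}
\label{sec:main}

Frobenius sends a twist $P$ to the different twist $P^p$, so the cohomology of a single twist carries no Frobenius action. We get one by treating all twists together.

\begin{notation}
\label{not:FM}
Let $f:X\to Z$ be a surjective morphism of projective varieties. Let $a:X\to A$ be a morphism to an abelian variety of dimension $g$, and let $B$ be the dual of $A$. We write $\calP$ for the normalised Poincar\'e bundle on $A\times B$, and also for its pullback to $X\times B$. Its restriction to $X\times\{b\}$ is $P_b$. Let $\pr:X\times B\to X$ be the projection, and put $f_B=f\times\mathrm{id}_B$. Define
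\[ \Phi:\D(X)\to\D(Z\times B),\qquad \Phi(\calG)=\R f_{B*}(\pr^*\calG\otimes\calP). \]
Since $\omega_B$ is trivial, Grothendieck duality for $\pr$ shows that $\Phi$ has the left adjoint
\[ \Psi(\calE)=\R\pr_*(\mathrm{L}f_B^*\calE\otimes\calP^{-1})[g]. \]
The functor $\Psi$ sends $\D^b_\coh(Z\times B)$ to $\D^-_\coh(X)$. If $\calE$ is zero over an open subset $Z^0\subset Z$, then $\Psi(\calE)$ is zero on $f^{-1}(Z^0)$.

Let $B'$ be the base change of $B$ along the Frobenius of $k$. Let $F_{B/k}:B\to B'$ be the relative Frobenius and $V:B'\to B$ the Verschiebung, so that $V\circ F_{B/k}=[p]$. For a $k$-variety $S$ there are two finite maps
\[ \sigma_S,\ V_S:S\times B'\to S\times B. \]
The first is the base change of $F:S\to S$ along $S\times B\to S$. The second is $\mathrm{id}_S\times V$, which is flat. We set $\Theta=\sigma_{Z*}V_Z^*$. This is an exact functor on quasi-coherent sheaves on $Z\times B$, and it preserves coherence. Finally, $\DD$ denotes Grothendieck duality, with respect to the dualising complex relative to $k$.
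\end{notation}

\begin{lemma}
\label{lem:theta}
There is an isomorphism of functors $\gamma:\Phi\circ F_*\simeq\Theta\circ\Phi$. Moreover, $\DD\Theta\calE\simeq\Theta\DD\calE$ for $\calE\in\D^b_\coh(Z\times B)$.
\end{lemma}
\begin{proof}
We first check that $\sigma_A^*\calP\simeq V_A^*\calP$ on $A\times B'$. Both bundles are trivial along $\{0\}\times B'$ and along $A\times\{0\}$, so each is classified by a morphism $B'\to B$. The composite $\sigma_A\circ(\mathrm{id}\times F_{B/k})$ is the absolute Frobenius of $A\times B$, while $V_A\circ(\mathrm{id}\times F_{B/k})=\mathrm{id}\times[p]$. Thus both bundles pull back to $\calP^p$ on $A\times B$. As $F_{B/k}$ is faithfully flat, the two classifying morphisms agree.

It follows that $\sigma_X^*\calP\simeq V_X^*\calP$. Flat base change and the projection formula now give
\[ \pr^*F_*\calG\otimes\calP\simeq\sigma_{X*}V_X^*(\pr^*\calG\otimes\calP), \]
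naturally in $\calG$. Apply $\R f_{B*}$. Using $f_B\circ\sigma_X=\sigma_Z\circ(f\times\mathrm{id}_{B'})$ and flat base change along $V_Z$, we obtain $\gamma$.

For the last claim, note that $\sigma_Z$ is finite and lies over an automorphism of $k$, so $\sigma_Z^!\omega^\bullet_{Z\times B}\simeq\omega^\bullet_{Z\times B'}$. Also $V_Z$ is flat and $V_Z^*\omega^\bullet_{Z\times B}\simeq\omega^\bullet_{Z\times B'}$, because $\omega_B$ and $\omega_{B'}$ are trivial. So both $\sigma_{Z*}$ and $V_Z^*$ commute with duality.
\end{proof}

Put $\calC=\Phi(\calO_X)$ and $n=\dim(Z)+g$. Dualising a truncation triangle of $\DD\calC$ gives an exact triangle
\begin{equation}
\label{eq:triangle}
\calE\to\calC\to\calN\to\calE[1],\qquad\text{where}\quad \calE=\DD(\tau_{>-n}\DD\calC),\quad \calN=\DD(\tau_{\leq-n}\DD\calC).
\end{equation}
One should think of $\calE$ as the part of $\calC$ that has too little depth. The next proposition removes it.

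\begin{proposition}
\label{prop:factor}
There is a cover $\pi:Y\to X$ such that $\calC\to\Phi(\pi_*\calO_Y)$ factors through $\calN$.
\end{proposition}
\begin{proof}
We will show that the map $\Psi(\calE)\to\calO_X^+$ adjoint to $\calE\to\Phi(\calO_X^+)$ satisfies the hypotheses of Theorem \ref{thm:equational}.

Let $Z^0\subset Z$ be a smooth dense open subset over which $f$ is flat. On $Z^0\times B$, the complex $\calC$ is locally represented by a finite complex of vector bundles in degrees $\geq0$. The dualising complex there is a line bundle in degree $-n$. So $\DD\calC$ lies in degrees $\leq-n$ over $Z^0$, and $\calE$ is zero over $Z^0$. Hence $\calF:=\Psi(\calE)\in\D^-_\coh(X)$ is zero on a dense open subset.

For an $F$-object $\calG$ on $X$, put
\[ \theta=\gamma\circ\Phi(\varphi_\calG):\Phi(\calG)\to\Theta\Phi(\calG). \]
This applies to $\calO_X$ and to $\calO_X^+$, and the map $\calC\to\Phi(\calO_X^+)$ is compatible with the two maps $\theta$. By Lemma \ref{lem:theta} and the exactness of $\Theta$, we have
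\[ \Hom(\calE,\Theta\calN)\simeq\Hom(\Theta\,\tau_{\leq-n}\DD\calC,\ \tau_{>-n}\DD\calC)=0. \]
Therefore the composite $\calE\to\calC\to\Theta\calC$ lifts to a map $\theta_\calE:\calE\to\Theta\calE$. The composite $v:\calE\to\calC\to\Phi(\calO_X^+)$ then satisfies
\[ \theta\circ v=\Theta(v)\circ\theta_\calE. \]

Let $\eta:\calE\to\Phi(\calF)$ be the unit of the adjunction. There are unique maps $u:\calF\to\calO_X^+$ and $\varphi:\calF\to F_*\calF$ with
\[ \Phi(u)\circ\eta=v\qquad\text{and}\qquad\gamma\circ\Phi(\varphi)\circ\eta=\Theta(\eta)\circ\theta_\calE. \]
Using the naturality of $\gamma$, we compute
\[ \gamma\circ\Phi(F_*(u)\circ\varphi)\circ\eta=\Theta\Phi(u)\circ\Theta(\eta)\circ\theta_\calE=\Theta(v)\circ\theta_\calE=\theta\circ v=\gamma\circ\Phi(F\circ u)\circ\eta. \]
By adjunction, $F_*(u)\circ\varphi=F\circ u$. Theorem \ref{thm:equational} now gives $u=0$.

As $\calF\in\D^-_\coh(X)$, the functor $\Hom(\calF,-)=\Hom(\calE,\Phi(-))$ commutes with filtered colimits of quasi-coherent sheaves. So the composite $\calE\to\calC\to\Phi(\pi_*\calO_Y)$ is zero for some cover $\pi$. The claim follows from \eqref{eq:triangle}.
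\end{proof}

\begin{corollary}
\label{cor:uniform}
Let $M$ be an ample line bundle on $Z$, and let $L=f^*M$. There is a cover of $X$ that kills $H^i(X,L^{-m}\otimes P_b)$ for all $i<\dim(Z)$, all $m\geq1$ and all $b\in B(k)$.
\end{corollary}
\begin{proof}
Let $h:Z\times B\to B$ be the projection. For $\calM\in\D(Z\times B)$, let $T_{m,b}(\calM)$ be the derived fibre at $b$ of $\R h_*(\calM\otimes M^{-m})$. Base change gives
\[ T_{m,b}(\Phi(\calG))\simeq\R\Gamma(X,\calG\otimes L^{-m}\otimes P_b). \]

The complex $\DD\calN$ is bounded, coherent, and lies in degrees $\leq-n$. By Serre vanishing relative to $B$, there is an $m_0$ such that $\calM_m:=\R h_*(\DD\calN\otimes M^m)$ lies in degrees $\leq-n$ for all $m\geq m_0$. This complex is perfect because $B$ is regular. Duality for $h$ gives
\[ \R h_*(\calN\otimes M^{-m})\simeq\R\calH om(\calM_m,\calO_B)[g]. \]
Every derived fibre of $\calM_m$ lies in degrees $\leq -n$. It follows that $T_{m,b}(\calN)$ lies in degrees $\geq n-g=\dim(Z)$, for all $b$ and all $m\geq m_0$. So the cover $\pi$ of Proposition \ref{prop:factor} has the required property for $m\geq m_0$.

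To deal with small $m$, choose $e$ with $p^e\geq m_0$. We have $F^{e*}(L^{-m}\otimes P_b)=L^{-p^em}\otimes P_{p^eb}$. Hence $F^e\circ\pi:Y\to X$ works for all $m\geq1$. It is a morphism of $k$-varieties once we twist the $k$-structure of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use the following facts about a normal projective variety $X$, for which see \cite[\S\S 9.5--9.6]{Kle}. The reduced scheme $B=(\Pic^0_X)_{\mathrm{red}}$ is an abelian variety, and $B(k)$ has finite index in the group of numerically trivial line bundles. A universal bundle on $X\times B$, trivialised along a point of $X$, is the pullback of the Poincar\'e bundle under a morphism $a:X\to A$ to the dual of $B$.

For (1), we may assume that $X$ is normal, and we take $A$, $B$ and $a$ as above. Since $B(k)$ is divisible, each of its finitely many cosets contains a torsion line bundle. Choose a cover $X'\to X$ that trivialises one such bundle in each coset. Every numerically trivial line bundle on $X$ then pulls back to some $P_b$ on $X'$. Enlarge the cover by adjoining roots of sections that generate a power of $L$, so that $L$ becomes globally generated on $X'$. Thus $L|_{X'}=f^*M$, where $f:X'\to Z$ is surjective, $M$ is ample, and $\dim(Z)=\nu(L)$. Now apply Corollary \ref{cor:uniform} to $X'$.

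For (2), it suffices to kill $H^i(Y,N^{-1})$ for every normal cover $Y\to X$. On $Y$, write $N^r=L'\otimes Q$ with $L'$ semiample and $Q$ numerically trivial. After replacing $r$ by a multiple, we have $Q\in\Pic^0(Y)$, so $Q=P^{-r}$ for some $P\in\Pic^0(Y)$. Then $L=N\otimes P$ is semiample, $\nu(L)=\nu(N)$, and $N^{-1}=L^{-1}\otimes P$. So (1) applies.
\end{proof}

\section{Nef and big line bundles on threefolds}
\label{sec:three}

In this section we prove Theorem \ref{thm:three}. There is now no contraction, so we work with the subschemes that a contraction would collapse. Call a closed subscheme {\em $L$-trivial} if $L$ has degree zero on every curve in it.

The proof has two steps. First we show that, for all large $m$, the group $H^2(X,L^{-m})$ is supported on one $L$-trivial subscheme $T$. Then we kill classes with such support by means of Theorem \ref{thm:equational}. It matters that $T$ does not depend on $m$, because $L$ may have infinite order on the formal completion along $T$.

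\subsection{A lemma on surfaces}

We use Tanaka's weak Kawamata--Viehweg theorem \cite[Theorem 2.6]{Tan}. Let $Y$ be a smooth projective surface, and let $\Pi$ be a nef and big $\Q$-divisor whose fractional part has simple normal crossing support. Let $L$ be a nef line bundle that is not numerically trivial. The theorem states that $H^1(Y,K_Y+\lceil\Pi\rceil+mL)=0$ for all $m\gg0$.

\begin{lemma}
\label{lem:surface}
Let $Y$ and $L$ be as above, and let $R$ be a divisor such that $R+rL$ is big for some $r\geq0$. Let $I\subset\calO_Y$ be an ideal with $L$-trivial zero locus. Then there is an ideal $I'\subset I$ with $L$-trivial zero locus such that $H^1(Y,I'\cdot\omega_Y(R+mL))=0$ for all $m\gg0$.
\end{lemma}
\begin{proof}
Note that $I\neq0$. Let $\mu:Y'\to Y$ be a sequence of point blowups with $I\calO_{Y'}=\calO(-D)$. We keep the name $L$ for $\mu^*L$, so that $L\cdot D=0$. The module $\bigoplus_s\mu_*\omega_{Y'}(-sD)$ is finitely generated over the Rees algebra of $I$, and $\mu_*\omega_{Y'}=\omega_Y$. So we can fix $s$ with $\mu_*\omega_{Y'}(-sD)\subset I\cdot\omega_Y$.

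Put $R'=\mu^*R-sD$. Either $L^2>0$, or $L^2=0$ and $R'\cdot L=R\cdot L>0$. In both cases $(R'+rL)^2$ and $(R'+rL)\cdot L$ are positive for large $r$, so $R'+rL$ is big. Let $R'+rL=\Pi_r+N_r$ be its Zariski decomposition. The negative part $N_r$ does not increase with $r$. So if $\Gamma$ is a component of some $N_r$ and $L\cdot\Gamma>0$, then $\Pi_r\cdot\Gamma$ tends to infinity, and $\Gamma$ eventually drops out of the negative part. We can therefore fix $r$ such that $N_r$ has $L$-trivial support. After blowing up further and pulling everything back, we may assume that this support has simple normal crossings.

Define $I'$ by $I'\cdot\omega_Y=\mu_*\omega_{Y'}(-sD-\lfloor N_r\rfloor)$. Then $I'\subset I$, and the zero locus of $I'$ is $L$-trivial. The Leray spectral sequence gives an injection
\[ H^1(Y,I'\cdot\omega_Y(R+mL))\hookrightarrow H^1(Y',K_{Y'}+\lceil\Pi_r\rceil+(m-r)L). \]
The target vanishes for $m\gg0$ by Tanaka's theorem.
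\end{proof}

\subsection{Confining the cohomology}

\begin{notation}
\label{not:three}
Let $X$ be a smooth projective threefold with a nef line bundle $L$. Suppose that $rL\sim H+E$, where $r>0$, the divisor $H$ is ample, and $E$ is a nonzero effective divisor with simple normal crossing support.

Refine the increasing family $\lfloor tE\rfloor$, for $t\geq0$, to a chain $0=D_0<D_1<D_2<\cdots$ in which each difference $Y_l=D_l-D_{l-1}$ is a prime divisor. We choose the chain to be periodic, so that adding $E$ to $D_l$ shifts the index by a constant. For $l\geq1$ we then have
\[ D_l=t_lE-G_l, \]
where $t_l>0$ is rational, and $G_l$ is a $\Q$-divisor supported on $E$ that has coefficients in $[0,1]$ and does not contain $Y_l$. By the normal crossing condition, $G_l|_{Y_l}$ also has coefficients in $[0,1]$. The quotient $J_l=\calO(D_l)/\calO(D_{l-1})$ is a line bundle on the smooth surface $Y_l$, and
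\begin{equation}
\label{eq:J}
J_l\equiv(rt_lL-t_lH-G_l)|_{Y_l}.
\end{equation}
Let $\Sigma$ be the directed set of $L$-trivial closed subschemes of $X$ with support in $E$.
\end{notation}

\begin{proposition}
\label{prop:support}
There is a $T\in\Sigma$ such that $\Ext^2(\calO_T,L^{-m})\to H^2(X,L^{-m})$ is surjective for all $m\gg0$. Moreover, $H^0(X,L^{-m})=H^1(X,L^{-m})=0$ for $m\gg0$.
\end{proposition}
\begin{proof}
By Fujita's vanishing theorem \cite{Fuj}, there is a $c>0$ such that $H^j(X,\omega_X(cH)\otimes N)=0$ for all $j>0$ and all nef line bundles $N$. Thus
\begin{equation}
\label{eq:fujita}
H^j(X,\omega_X(-cE)\otimes L^m)=0\qquad\text{for }j>0\text{ and }m\geq rc.
\end{equation}
Dually, $L^{-m}(cE)$ has no cohomology in degrees below $3$. The quotient $L^{-m}(cE)/L^{-m}$ is filtered by sheaves $J_l\otimes L^{-m}$ with $t_l\leq c$. By \eqref{eq:J} these have negative degree with respect to $H$, so they have no sections. This proves the second assertion.

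Call a coherent sheaf $\calG$ {\em good} if for every $T\in\Sigma$ there is a $T'\supset T$ in $\Sigma$ such that
\[ H^1(X,I_{T'}\calG\otimes L^m)\to H^1(X,I_T\calG\otimes L^m) \]
is zero for all $m\gg0$.

An extension $0\to\calG_1\to\calG\to\calG_2\to0$ of good sheaves is good. Indeed, given $T$, choose $T_1$ for the pair $(\calG_1,T)$. By Artin--Rees, choose $T_2\supset T_1$ with $I_{T_2}\calG\cap\calG_1\subset I_{T_1}\calG_1$. Then choose $T_3$ for the pair $(\calG_2,T_2)$. For $m\gg0$, the image in $H^1(I_{T_2}\calG\otimes L^m)$ of a class in $H^1(I_{T_3}\calG\otimes L^m)$ comes from $H^1((I_{T_2}\calG\cap\calG_1)\otimes L^m)$. It therefore dies in $H^1(I_T\calG\otimes L^m)$, by the choice of $T_1$.

The sheaf $\omega_X|_{cE}$ has a finite filtration with graded pieces
\[ \omega_X(-D_{l-1})|_{Y_l}=\omega_{Y_l}\otimes J_l^{-1}. \]
Each of these is good. If $Y_l$ is $L$-trivial, take any $T'$ containing $T$ and $Y_l$. If not, apply Lemma \ref{lem:surface} with $R=J_l^{-1}$, whose bigness hypothesis holds by \eqref{eq:J}. Hence $\omega_X|_{cE}$ is good.

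In particular, there is a $T\in\Sigma$ such that the composite
\[ H^1(X,I_T\,\omega_X\otimes L^m)\to H^1(X,\omega_X\otimes L^m)\to H^1(X,\omega_X|_{cE}\otimes L^m) \]
is zero for $m\gg0$. The second map is injective by \eqref{eq:fujita}, so the first is zero. Thus $H^1(X,\omega_X\otimes L^m)$ injects into $H^1(T,\omega_X\otimes L^m|_T)$. The first assertion is the Serre dual of this.
\end{proof}

\subsection{Killing the confined classes}

We keep Notation \ref{not:three}. Let $S\in\Sigma$ be reduced, and assume that it contains every $L$-trivial component of $E$. Let $\lambda_S$ be a line bundle on $S$ whose order $n$ is finite and prime to $p$. A trivialisation of $\lambda_S^n$ gives a $\mu_n$-torsor on $S$, which lifts uniquely to each closed subscheme $T\subset X$ with $T_{\mathrm{red}}=S$. We call such a $T$ a {\em thickening} of $S$. In this way we get compatible line bundles $\lambda_T$ of order $n$, and finite \'etale $\calO_T$-algebras
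\[ \calA_T=\calO_T\oplus\lambda_T\oplus\cdots\oplus\lambda_T^{n-1}. \]
For a quasi-coherent sheaf $\calG$ on $X$, put
\[ W^i(\calG)=\varinjlim_T\Ext^i_X(\calA_T,\calG), \]
where $T$ runs over the thickenings of $S$. When $n=1$ this is the local cohomology group $H^i_S(X,\calG)$.

\begin{lemma}
\label{lem:finite}
The $k$-vector space $W^2(\calO_X)$ has finite dimension.
\end{lemma}
\begin{proof}
The functors $W^i$ form a $\delta$-functor and commute with filtered colimits. The local-to-global spectral sequences for $\Ext$ give, in the limit, a spectral sequence
\[ \bigoplus_{j=0}^{n-1}H^a(X,\calH^b_S(\calG)\otimes\lambda^{-j})\Rightarrow W^{a+b}(\calG). \]
Here the twist by $\lambda^{-j}$ makes sense because $\calH^b_S(\calG)$ is a union of sheaves on thickenings of $S$.

Since $S\subset E$, all local cohomology sheaves of $\bigcup_l\calO(D_l)$ along $S$ vanish. So
\[ W^2(\calO_X)=\varinjlim_lW^1(\calO(D_l)/\calO_X). \]
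It is therefore enough to show that $\sum_l\dim W^1(J_l)$ is finite.

Suppose first that $Y_l\subset S$. Then $W^1(J_l)=\bigoplus_jH^1(Y_l,J_l\otimes\lambda^{-j})$ has finite dimension. Also $-E|_{Y_l}\equiv H|_{Y_l}$ is ample. By periodicity of the chain, Serre duality and Serre vanishing, these groups are zero for all but finitely many such $l$.

Suppose next that $Y=Y_l$ is not contained in $S$. We claim that $W^1(J_l)=0$. Let $C$ be the union of the curves in $S\cap Y$. The nef bundle $L|_Y$ is not numerically trivial, and it has degree zero on each component of $C$. By the Hodge index theorem, the intersection form on these components is negative semidefinite. We have $\calH^0_S(J_l)=0$ and $\calH^1_S(J_l)=\varinjlim J_l(\Delta)|_\Delta$, where $\Delta$ runs over the effective divisors on $Y$ supported on $C$. So we must show that $J_l(\Delta)|_\Delta\otimes\lambda^{-j}$ has no sections.

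By induction on $\Delta$, it suffices to find, for each $\Delta\neq0$, a component $\Gamma$ of $\Delta$ with $(J_l+\Delta)\cdot\Gamma<0$. Write
\[ \Delta-G_l|_Y=\Delta^+-\Delta^-, \]
where $\Delta^+$ and $\Delta^-$ are effective and have no common component. If $\Delta^+\neq0$, then $(\Delta^+)^2\leq0$, and we choose a component $\Gamma$ of $\Delta^+$ with $\Delta^+\cdot\Gamma\leq0$. If $\Delta^+=0$, we choose any component $\Gamma$ of $\Delta$; it does not occur in $\Delta^-$, since the coefficients of $G_l|_Y$ are at most $1$. In both cases $(\Delta-G_l|_Y)\cdot\Gamma\leq0$. As $L\cdot\Gamma=0$, formula \eqref{eq:J} gives
\[ (J_l+\Delta)\cdot\Gamma\leq-t_lH\cdot\Gamma<0.\qedhere \]
\end{proof}

\begin{proposition}
\label{prop:kill}
For every thickening $T$ of $S$ there is a thickening $T'\supset T$ such that the map $\Ext^2(\calA_T,\calO_X)\to\Ext^2(\calA_{T'},\calO_X^+)$ is zero.
\end{proposition}
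\begin{proof}
The source has finite dimension, so it suffices to show that $W^2(\calO_X)\to W^2(\calO_X^+)$ is zero.

Let $T^{[p]}=F^{-1}(T)$. Both $F^*\calA_T$ and $\calA_{T^{[p]}}$ are finite \'etale algebras on $T^{[p]}$. The relative Frobenius identifies their restrictions to $T$, so they are canonically isomorphic. Under this isomorphism, the restriction map $\calA_{T^{[p]}}\to\calA_T$ is adjoint to the $p$-th power map $\calA_T\to F_*\calA_T$. The functor $F^*$ is exact, since $X$ is smooth. Hence $u\mapsto F^*u$ defines a $p$-linear endomorphism of $W^2(\calO_X)$.

By Lemma \ref{lem:finite}, and because $k$ is algebraically closed, $W^2(\calO_X)$ is spanned by classes that are either fixed by this endomorphism or killed by a power of it. Represent such a class by $u:\calA_T[-2]\to\calO_X$. After enlarging $T$, we may assume that the relevant identity holds for $u$ itself.

If $F^{e*}u=0$, then by adjunction $u$ dies in $F^e_*\calO_X$, and hence in $\calO_X^+$. If $u$ is fixed, then by adjunction $u$ is equivariant for the $p$-th power maps. In that case $u$ dies in $\calO_X^+$ by Theorem \ref{thm:equational}.
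\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
The hypotheses on $L$ pass to any projective alteration of $X$, because the image of an $L$-trivial closed set is $L$-trivial. A class in $H^i(X^+,L^{-1})$ comes from a cover of $X$. That cover has a smooth projective alteration \cite{dJ}, on which a multiple of $L$ is the sum of an ample divisor and a nonzero effective divisor. On a smooth threefold, a sequence of blowups in smooth centres lying over a divisor makes its total transform have simple normal crossing support \cite{CP}. Subtracting a small effective exceptional divisor restores ampleness. After clearing denominators we are in the situation of Notation \ref{not:three}.

By Lemma \ref{lem:alter}, it now suffices to show, in that situation, that $H^i(X,L^{-1})\to H^i(X^+,L^{-1})$ is zero for $i<3$. Frobenius is bijective on $\calO_X^+$, so we may replace $L$ by $L^q$ for any power $q$ of $p$. The cases $i=0,1$ then follow from Proposition \ref{prop:support}.

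For $i=2$, take $T$ as in Proposition \ref{prop:support}. Its conclusion persists if $T$ is enlarged, so we may assume that $S=T_{\mathrm{red}}$ contains every $L$-trivial component of $E$. By hypothesis $L|_S$ is torsion. Let $\lambda_S$ be its prime-to-$p$ part, and choose $T'\supset T$ as in Proposition \ref{prop:kill}. The kernel of $\Pic(T')\to\Pic(S)$ is killed by a power of $p$, because a power of the Frobenius of $T'$ factors through $S$. So for every large power $q$ of $p$ we have $L^q|_{T'}\simeq\lambda_{T'}^q$. This is one of the summands of $\calA_{T'}$. It follows that
\[ \Ext^2(\calO_T,L^{-q})\to\Ext^2(\calO_{T'},L^{-q}\otimes\calO_X^+) \]
is zero. Composing with the map to $H^2(X,L^{-q}\otimes\calO_X^+)$, we see that the image of $\Ext^2(\calO_T,L^{-q})$ in $H^2(X,L^{-q})$ dies on $X^+$. For large $q$ this image is the whole group. This proves the first statement.

Over $\overline{\F}_p$, every numerically trivial line bundle on a projective scheme is torsion \cite[Lemma 2.16]{Kee}. If $L$ is strictly nef, then every $L$-trivial closed set is finite. So the hypothesis holds in both of the special cases.
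\end{proof}

\section{Application: Vanishing on splinters}
\label{sec:splinter}

A variety $X$ is a {\em splinter} if $\calO_X\to\pi_*\calO_Y$ splits for every cover $\pi:Y\to X$. On globally $F$-regular varieties, Kawamata--Viehweg vanishing is proven by perturbing a nef and big divisor to an ample one \cite{SS}. The splinter condition does not come with the room needed for such a perturbation. Theorem \ref{thm:three} makes the perturbation unnecessary.

\begin{corollary}
Let $X$ be a projective splinter of dimension $3$ over $\overline{\F}_p$. For every nef and big line bundle $L$ on $X$, we have $H^i(X,L^{-1})=0$ for $i<3$ and $H^j(X,\omega_X\otimes L)=0$ for $j>0$.
\end{corollary}
\begin{proof}
For $i<3$, Theorem \ref{thm:three} gives a cover $\pi:Y\to X$ that kills the finite-dimensional space $H^i(X,L^{-1})$. A splitting of $\calO_X\to\pi_*\calO_Y$ shows that $\pi^*$ is injective on this space, so the space is zero. The variety $X$ is Cohen--Macaulay by \cite[Proposition 3.1 and Corollary 5.3]{Bha}, and the second statement follows by Serre duality.
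\end{proof}

\end{document}
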